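\documentclass{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator*{\argmax}{argmax}
\DeclareMathOperator{\kl}{kl}
\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1.}\ }

\title{A Short Proof of the Optimal Regret Rates for\\ Single-Dimensional Contracts with Binary Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a principal who repeatedly offers outcome-dependent payments to agents who either work or shirk. The cost of working is private, and the principal sees only outcomes. Poiani, Bernasconi and Celli proved that the optimal regret against adversarial costs is $\Theta(T^{2/3})$, whatever the number of outcomes. We give a simpler proof. The upper bound rests on one rounding step: round the expected payment for work up to a uniform grid, and take the contract with the strongest incentive within that budget. This replaces the one-dimensional reformulation, the analysis of a parametric linear program, and the recursive discretization of the original proof. The same contracts also handle a single hidden type, where they improve the known $\widetilde O(\sqrt T)$ bound to the optimal $O(\sqrt T)$.
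\end{abstract}

\section{Introduction}

In a hidden-action problem, a principal delegates a task and can pay for its outcome, but not for the effort behind it. The right payments depend on how costly effort is to the agent. A principal who does not know this cost has to learn from the outcomes of the contracts it offers.

Poiani, Bernasconi and Celli~\cite{PBC} determined the regret of this learning problem when agents have two actions and a scalar private cost. Their main theorem is that the optimal regret over $T$ rounds is $\Theta(T^{2/3})$. The bound does not involve the number $m$ of outcomes, although contracts range over $[0,1]^m$.

Their upper bound indexes contracts by the incentive $\lambda$ that they give for working, and studies the least expected payment $f(\lambda)$ that provides this incentive. The function $f$ has no universal Lipschitz constant. They therefore show that it is convex, continuous and strictly increasing, and invert it step by step to build a non-uniform grid. In this work we exchange objective and constraint: we fix the payment and maximize the incentive. The proof then needs no value function.

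\subsection{Our Results and Techniques}

\xhdr{Main Results} We reprove the $\Theta(T^{2/3})$ theorem at full strength (Section~\ref{sec:adv}). The upper bound holds for every type sequence, has an absolute constant and no logarithmic factor, and comes from an efficient algorithm. The lower bound holds for i.i.d.\ types with a density. The same method gives regret $\Theta(\sqrt T)$ against a fixed type (Section~\ref{sec:single}), which removes the logarithmic factors from the second result of~\cite{PBC}.

\xhdr{Key Features of the Proof} The upper bound in~\cite[Appendix~A]{PBC} takes six lemmas. They restrict the contract space, rewrite the utility, pass to a scalar problem and show that its optimum is attained, bound utility differences, establish the properties of $f$, and control the grid. Here one lemma does the work, and it compares two contracts by subtracting two inequalities. Both proofs end with the same finite-armed bandit theorem~\cite{AB}. We use no result of~\cite{PBC}. Since our lemma needs no convexity, it applies to every compact class of contracts that contains the null contract.

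\xhdr{Techniques}
\begin{itemize}
\item For the adversarial upper bound, we observe that a contract is feasible for its own rounded-up budget. The best contract for that budget thus gives at least the same incentive, at almost the same cost under \emph{either} action.
\item For the lower bound, we add a small tent to a distribution function that has slope at least one in the relevant range. Monotonicity, the gain in utility and the size of the perturbation can then be read off the definition.
\item For a fixed type, we run a binary search over budgets instead of types. The search ends at a nearly optimal contract, so no robustification follows it.
\end{itemize}

\subsection{Related Work}

\xhdr{Binary Actions and Typed Agents} The single-dimensional model is due to Alon, D\"utting and Talgam-Cohen~\cite{ADT}. The closest work to ours, and the only earlier proof of the theorem that we know of, is~\cite{PBC}. We take from it the expected payment gap as the measure of incentive, and the plan of searching and then committing against a fixed type. Its grid also has equally spaced expected payments, so the two adversarial algorithms play closely related contracts, and its Lemma~4 is the counterpart of our comparison. Our contribution is to define the contracts so that the comparison follows from feasibility alone.

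\xhdr{Online Contract Design} Ho, Slivkins and Vaughan~\cite{HSV} introduced the bandit view of contracts, and used payment rounding in a high/low effort example. Zhu et al.~\cite{Zhu} studied general bounded contracts. For i.i.d.\ types, arbitrary unknown actions and fixed $m\ge2$, Ai, Simchi-Levi and Zhong~\cite{ASZ} obtained the rate $T^{m/(m+1)}$ up to logarithms. Bernasconi, Castiglioni and Celli~\cite{BCC} treated single-dimensional types with bounded density. The guarantees of these works for general contracts depend on $m$.

\xhdr{Origins of the Tools} Rounding in the safe direction before running a bandit algorithm, and proving a $T^{2/3}$ lower bound by perturbing a flat revenue curve, are ideas of Kleinberg and Leighton~\cite{KL} for posted prices. Zuo~\cite{Zuo} relates that problem to linear contracts. Tent perturbations are standard for Lipschitz bandits~\cite[Chapter~4]{Sli}. Putting a grid on one objective and optimizing the other is the usual way to approximate a Pareto curve; see~\cite{PY}. Finally, our contracts pay in order of likelihood ratio, a familiar structure in contract theory~\cite{GH,STR,FGRT}.

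\section{Preliminaries}\label{sec:prelim}

We use the model of~\cite{PBC}. There are $m$ outcomes, with rewards $r\in[0,1]^m$. An agent either \emph{works} (action $1$) or \emph{shirks} (action $2$), and action $i$ draws the outcome from a distribution $F_i$. For an agent of type $\theta\in[0,1]$, working costs $\theta C$, where $C\in[0,1]$, and shirking is free. The principal knows $r,F_1,F_2$ and $C$.

Given a contract $p\in[0,1]^m$, the agent takes the action $b(\theta,p)$ that maximizes expected payment minus cost. Ties go to the action that the principal prefers, and then to working. We write
\[
u_i(p)=F_i^\top(r-p),\qquad U(p,\theta)=u_{b(\theta,p)}(p)
\]
for the principal's utility under action $i$ and against type $\theta$. The \emph{incentive} of $p$ and the \emph{value of work} are
\[
\lambda(p)=(F_1-F_2)^\top p,\qquad \rho=(F_1-F_2)^\top r\le 1 .
\]
Type $\theta$ can work under $p$ only if $\lambda(p)\ge\theta C$. Since $u_1(p)-u_2(p)=\rho-\lambda(p)$, the tie-breaking rule gives:
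\begin{equation}\label{eq:response}
\text{if }\lambda(p)\le\rho,\text{ then }u_1(p)\ge u_2(p),\text{ and }\theta\text{ works if and only if }\lambda(p)\ge\theta C.
\end{equation}

\xhdr{Online Setting} Types $\theta_1,\dots,\theta_T$ are fixed in advance. In round $t$ the principal offers $p_t$ and sees only an outcome $\omega_t\sim F_{b(\theta_t,p_t)}$. The regret is
\[
R_T=\sup_{\theta_1,\dots,\theta_T}\ \sup_{p\in[0,1]^m}\ \sum_{t=1}^T\bigl(U(p,\theta_t)-\E\,U(p_t,\theta_t)\bigr).
\]
If $\rho\le0$, the null contract earns $F_2^\top r=\max_i F_i^\top r$ against every type and has zero regret. We assume $\rho>0$ from now on. The null contract then earns at least $F_2^\top r$, and no contract earns more than $F_1^\top r=F_2^\top r+\rho$.

\section{Adversarial Types: The Rate is $\Theta(T^{2/3})$}\label{sec:adv}

Section~\ref{sec:ub} gives the algorithm, and Section~\ref{sec:lb} shows that its rate cannot be improved.

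\subsection{The $O(T^{2/3})$ Upper Bound}\label{sec:ub}

We state the theorem and describe the algorithm. The complete proof is in Appendix~\ref{app:ub}.

\begin{theorem}\label{thm:ub}
Some algorithm has $R_T\le c\,T^{2/3}$ on every instance, where $c$ is an absolute constant.
\end{theorem}

\subsubsection{The Budget Contracts}

Fix an integer $K\ge1$ and let $\epsilon=\rho/K$. For $k=0,\dots,K$, choose
\begin{equation}\label{eq:budget}
q_k\in\argmax\bigl\{\lambda(p)\ :\ p\in[0,1]^m,\ F_1^\top p\le k\epsilon\bigr\}.
\end{equation}
The feasible set is compact and contains the null contract, and payments are nonnegative. So $q_k$ exists and
\begin{equation}\label{eq:range}
0\le\lambda(q_k)\le F_1^\top q_k\le k\epsilon\le\rho .
\end{equation}
In particular, \eqref{eq:response} applies to every $q_k$, and we may take $q_0=0$.

\xhdr{Remark: the contracts are explicit} Problem~\eqref{eq:budget} is a fractional knapsack. List the outcomes with $F_{1,\omega}>F_{2,\omega}$ by increasing $F_{2,\omega}/F_{1,\omega}$. Raise their payments to $1$ in that order, until the budget or the list runs out. One sort serves all $k$. The proofs do not use this description.

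\subsubsection{From Budgets to Regret}

The algorithm takes $K=\lceil T^{1/3}\rceil$ and runs an adversarial bandit algorithm on the arms $q_0,\dots,q_K$. Every contract is matched up to $\epsilon$, against all types at once, by one of these arms (Lemma~\ref{lem:round}). The regret is therefore $O(T/K+\sqrt{KT})=O(T^{2/3})$.

\xhdr{Remark: restricted contracts} One may replace $[0,1]^m$, both in \eqref{eq:budget} and in the benchmark, by any compact subset that contains $0$. The proofs of Theorems~\ref{thm:ub} and~\ref{thm:single} are unchanged. This covers monotone contracts, and also nonconvex classes such as contracts with only one nonzero payment level.

\subsection{The $\Omega(T^{2/3})$ Lower Bound}\label{sec:lb}

If the outcome reveals the action, a contract is a posted price for work. As in~\cite{KL,PBC}, we make a whole interval of prices equally profitable. We then raise the profit by $\Theta(1/K)$ inside one of $K$ subintervals. Finding that subinterval takes order $K^3$ rounds, which suggests $K\approx T^{1/3}$. Appendix~\ref{app:lb} gives the proof.

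\begin{theorem}\label{thm:lb}
For every $T$ and every algorithm, there is an instance with two outcomes and i.i.d.\ types of density at most $5$ on which the expected regret is at least $T^{2/3}/256$. In particular, $R_T\ge T^{2/3}/256$ on this instance.
\end{theorem}

\section{A Single Hidden Type: The Rate is $\Theta(\sqrt T)$}\label{sec:single}

We now suppose that $\theta_t=\bar\theta$ in all rounds, for an unknown $\bar\theta$. Section~\ref{sec:adv} does not depend on this section.

\subsection{Binary Search over Budgets for $O(\sqrt T)$ Regret}\label{sec:search}

\begin{theorem}\label{thm:single}
Some algorithm has regret at most $73\sqrt T$ on every instance and against every fixed type $\bar\theta\in[0,1]$.
\end{theorem}

\xhdr{Outline} The feasible sets in \eqref{eq:budget} grow with $k$, so $\lambda(q_k)$ is nondecreasing. By \eqref{eq:response}, there is an index $k^\star\in\{0,\dots,K+1\}$ such that, for $k\le K$, the agent works under $q_k$ exactly when $k\ge k^\star$. Put $q_{K+1}=0$. Then $q_{k^\star}$ is $\epsilon$-optimal, and we only need to find $k^\star$.

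\xhdr{Algorithm} Let $s=\rho\sqrt T$. If $s\le1$, always offer the null contract. Otherwise set
\[
L=\lceil\log_2(s+2)\rceil,\qquad K=2^L-2,\qquad n=\lceil 4L/\rho^2\rceil,
\]
and proceed as follows, stopping when the horizon is reached.
\begin{enumerate}
\item Start with $\ell=0$ and $h=K+1$.
\item While $\ell<h$, let $j=\lfloor(\ell+h)/2\rfloor$ and offer $q_j$ for $n$ rounds. If the average of the rewards $r_{\omega_t}$ in these rounds is at least $F_2^\top r+\rho/2$, set $h=j$. Otherwise set $\ell=j+1$.
\item Offer $q_\ell$ in all remaining rounds.
\end{enumerate}

\xhdr{Proof Sketch} Each round costs $O(\rho)$, so the search costs $O(L^2/\rho)=O(\sqrt T\,L^2/s)$. Since $L$ is logarithmic in $s$, rather than in $T$, the ratio $L^2/s$ is bounded. The complete proof is in Appendix~\ref{app:single}.

\subsection{The $\Omega(\sqrt T)$ Lower Bound}

Following~\cite{PBC}, we use two nearly identical outcome distributions and two types, only one of which is worth paying. The proof is in Appendix~\ref{app:lbsingle}.

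\begin{theorem}\label{thm:lbsingle}
For every $T$ and every algorithm, there are an instance and a fixed type on which the regret is at least $\sqrt T/64$.
\end{theorem}

\section{Future Work}

The rounding step uses two features of the model: one number determines how every type responds to a contract, and $F_1,F_2$ are known. It would be interesting to find an equally direct route to optimal rates with three or more actions, or when the budgets have to be estimated from outcomes.

\appendix

\section{Proof of Theorem~\ref{thm:ub}}\label{app:ub}

\begin{lemma}[Rounding the budget]\label{lem:round}
For every contract $p$ there is a $k\in\{0,\dots,K\}$ such that $U(q_k,\theta)\ge U(p,\theta)-\epsilon$ for all types $\theta$.
\end{lemma}

\begin{proof}
If $F_1^\top p>\rho$, then $u_1(p)$ and $u_2(p)$ are both at most $F_2^\top r$, so the null contract $q_0$ does at least as well as $p$.

Otherwise let $k=\lceil F_1^\top p/\epsilon\rceil\le K$. Then $p$ is feasible in \eqref{eq:budget}, and $k\epsilon\le F_1^\top p+\epsilon$. Hence
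\[
\lambda(q_k)\ge\lambda(p)\qquad\text{and}\qquad F_1^\top q_k\le F_1^\top p+\epsilon .
\]
Subtracting the first inequality from the second gives $F_2^\top q_k\le F_2^\top p+\epsilon$. Now apply \eqref{eq:response} to $q_k$. If $\theta$ works under $p$, then $\lambda(q_k)\ge\lambda(p)\ge\theta C$, so $U(q_k,\theta)=u_1(q_k)\ge u_1(p)-\epsilon$. If $\theta$ shirks under $p$, then $U(q_k,\theta)\ge u_2(q_k)\ge u_2(p)-\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Let $K=\lceil T^{1/3}\rceil$ and fix the types. For the analysis, draw in advance independent outcomes $\omega_{t,k}\sim F_{b(\theta_t,q_k)}$, and reveal $\omega_{t,k}$ if $q_k$ is offered in round $t$. Run the bandit algorithm of Fact~\ref{fact:bandit} on the gains
\[
g_{t,k}=\tfrac12\bigl(1+(r-q_k)_{\omega_{t,k}}\bigr)\in[0,1].
\]
We have $\E\,g_{t,k}=\frac12(1+U(q_k,\theta_t))$, and the arm chosen in round $t$ is independent of the gains of that round. Applying Fact~\ref{fact:bandit} to each realized table and averaging, we find that the regret against each $q_k$ is at most $2c_0\sqrt{(K+1)T}$. Lemma~\ref{lem:round} and $K+1\le3T^{1/3}$ then give
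\[
R_T\le \frac{\rho T}{K}+2c_0\sqrt{(K+1)T}\le(1+4c_0)\,T^{2/3}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:lb}}\label{app:lb}

\xhdr{Construction} Take $r=F_1=(1,0)$, $F_2=(0,1)$ and $C=1$. Write a contract as $(y+x,y)$, with base payment $y\ge0$ and bonus $x\in[-1,1]$. Its incentive is $x\le1=\rho$, so by \eqref{eq:response} the agent works exactly when $\theta\le x$. If types have distribution function $G$, the first outcome has probability $G(x)$, and the principal expects $(1-x)G(x)-y$.

Let $G_0$ be the distribution function on $[0,\frac34]$ given by
\[
G_0(x)=x\quad\text{on }[0,\tfrac12],\qquad G_0(x)=\frac1{4(1-x)}\quad\text{on }[\tfrac12,\tfrac34].
\]
Its slope on $[0,\frac34]$ lies in $[1,4]$. Also $(1-x)G_0(x)\le\frac14$ for all $x$, with equality on $[\frac12,\frac34]$.

Let $K=\lfloor2T^{1/3}\rfloor$, so that $K\ge2$ and $K^3\ge T$, and let $\eta=1/(16K)$. Divide $[\frac12,\frac58]$ into $K$ intervals of length $2\eta$, with interiors $J_k$ and midpoints $x_k$. For $k=1,\dots,K$ define
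\[
G_k(x)=G_0(x)+\max\{0,\ \eta-|x-x_k|\}.
\]
The tent has slopes $\pm1$, so $G_k$ is a distribution function with density at most $5$. It equals $G_0$ outside $J_k$. By monotonicity, its values on $J_k$ lie between $G_0(\frac12)=\frac12$ and $G_0(\frac58)=\frac23$.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $\E_k$ denote expectation when the types are i.i.d.\ from $G_k$, and let $N_k$ count the rounds whose bonus lies in $J_k$. The $J_k$ are disjoint, so some $k\ge1$ has $\E_0N_k\le T/K$. For this $k$, Lemma~\ref{lem:change} gives
\[
\E_kN_k\le\frac TK+2\eta T\sqrt{\frac TK}\le\frac T2+\frac T8 .
\]
Under $G_k$, the contract $(x_k,0)$ earns $\frac14+(1-x_k)\eta\ge\frac14+\frac38\eta$, while a contract with bonus outside $J_k$ earns at most $\frac14$. Compared with the best contract for $G_k$, every round thus has nonnegative expected loss, and a round with bonus outside $J_k$ loses at least $\frac38\eta$. The expected regret is at least
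\[
\frac{3\eta}8\,(T-\E_kN_k)\ge\frac{9\eta T}{64}=\frac{9T}{1024K}\ge\frac{T^{2/3}}{256}.
\]
A supremum over type sequences is at least an average over them, so the bound also holds for $R_T$.
\end{proof}

\section{Proof of Theorem~\ref{thm:single}}\label{app:single}

\begin{proof}
We analyze the algorithm of Section~\ref{sec:search}. If $s\le1$, the null contract has regret at most $\rho T\le\sqrt T$. Suppose that $s>1$. Then
\[
s\le K<2^L\le6s,\qquad L^2\le\tfrac98\,2^L\le7s,\qquad n\le5L/\rho^2 .
\]

We first show that $q_{k^\star}$ is $\epsilon$-optimal. If $k^\star\le K$, it earns at least $F_1^\top r-k^\star\epsilon\ge F_2^\top r$. If $k^\star=K+1$, it is null and again earns at least $F_2^\top r$. A contract $p$ that earns more than $F_2^\top r$ must induce work and satisfy $F_1^\top p<\rho$. For $k=\lceil F_1^\top p/\epsilon\rceil\le K$ we then have $\lambda(q_k)\ge\lambda(p)\ge\bar\theta C$. So $k^\star\le k$, and
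\[
U(q_{k^\star},\bar\theta)\ge F_1^\top r-k\epsilon\ge U(p,\bar\theta)-\epsilon .
\]

Next, by \eqref{eq:range}, each $q_k$ pays at most $\rho$ in expectation under either action. It earns at least $F_2^\top r-\rho$, so no round costs more than $2\rho$ in regret.

Finally, the search has $2^L$ candidates and makes at most $L$ tests. Given the past, the rewards in a test of $q_j$ are i.i.d.\ in $[0,1]$. Their mean is $F_2^\top r+\rho$ if $j\ge k^\star$, and $F_2^\top r$ otherwise. By Fact~\ref{fact:hoeffding}, a test errs with probability at most $e^{-n\rho^2/2}\le e^{-2L}$. The algorithm therefore commits to an index other than $k^\star$ with probability at most $Le^{-2L}\le2^{-L}\le1/s$.

Adding the costs of the search, of a correct commitment and of a wrong one, the regret is at most
\[
2\rho nL+\frac{\rho T}{K}+\frac{2\rho T}{s}\le\frac{70s}{\rho}+\frac{3\rho T}{s}=73\sqrt T .
\]
If the horizon ends during the search, the first term alone bounds the regret.
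\end{proof}

\section{Proof of Theorem~\ref{thm:lbsingle}}\label{app:lbsingle}

\begin{proof}
Let $\eta=1/(4\sqrt T)$, $r=(1,0)$, $F_1=(\frac12+\eta,\frac12-\eta)$, $F_2=(\frac12,\frac12)$ and $C=1$. A contract $(y+x,y)$ has incentive $\eta x\le\eta=\rho$. Let $N$ count the rounds with $x\ge\eta$. Write $\E$ and $\E'$ for expectations against the types $1$ and $\eta^2$, respectively.

Type $1$ never works. The null contract is optimal for it, and a round with $x\ge\eta$ loses at least $\eta/2$. Type $\eta^2$ works exactly when $x\ge\eta$. Against it, the contract $(\eta,0)$ earns $(\frac12+\eta)(1-\eta)\ge\frac12+\frac\eta4$, so a round with $x<\eta$ loses at least $\eta/4$.

Lemma~\ref{lem:change} gives $\E'N-\E N\le2\eta T^{3/2}=T/2$. The two regrets therefore sum to at least
\[
\frac\eta4\,(\E N+T-\E'N)\ge\frac{\eta T}8=\frac{\sqrt T}{32},
\]
and one of them is at least $\sqrt T/64$.
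\end{proof}

\section{Standard Tools}\label{app:tools}

\begin{fact}[Adversarial bandits~\cite{AB}]\label{fact:bandit}
There is an absolute constant $c_0$ with the following property. For all $M\ge2$ and $T\ge1$, some efficient randomized algorithm, which picks one of $M$ arms $k_t$ in round $t$ and sees only $g_{t,k_t}$, satisfies
\[
\max_k\sum_{t=1}^Tg_{t,k}-\E\sum_{t=1}^Tg_{t,k_t}\le c_0\sqrt{MT}
\]
for every fixed table $g\in[0,1]^{T\times M}$.
\end{fact}

\begin{fact}[Hoeffding's inequality~\cite{Hoe}]\label{fact:hoeffding}
Let $Z$ be the average of $n$ independent $[0,1]$-valued random variables, and let $\delta>0$. Each of the events $Z\ge\E Z+\delta$ and $Z\le\E Z-\delta$ has probability at most $e^{-2n\delta^2}$.
\end{fact}

The last tool is the usual change of measure for bandits; see~\cite[Chapters~14--15]{LS}.

\begin{lemma}[Change of measure]\label{lem:change}
Run one algorithm in two environments with two outcomes. Suppose that, given the past, contract $p$ yields the first outcome with probability $\mu(p)$ in the first environment and $\mu'(p)$ in the second. Suppose that $\mu=\mu'$ outside a measurable set $S$, while $|\mu-\mu'|\le\eta$ and $\mu'\in[\frac14,\frac34]$ on $S$. If $N$ counts the rounds with $p_t\in S$, then its expectations in the two environments satisfy
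\[
\E'N\le\E N+2\eta T\sqrt{\E N}.
\]
\end{lemma}

\begin{proof}
The inequality $\ln z\le z-1$ bounds the Bernoulli divergence by $\kl(a,b)\le(a-b)^2/(b(1-b))$. By the chain rule, the Kullback--Leibler divergence between the two laws of $(p_1,\omega_1,\dots,p_T,\omega_T)$ is
\[
D=\E\sum_{t=1}^T\kl\bigl(\mu(p_t),\mu'(p_t)\bigr)\le8\eta^2\,\E N .
\]
By Pinsker's inequality, their total variation distance is at most $\sqrt{D/2}\le2\eta\sqrt{\E N}$. The claim follows because $0\le N\le T$.
\end{proof}

\end{document}
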